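\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Prob}{\#\textnormal{\textsc{IndSub}}_{\mathrm{To}}}
\newcommand{\CProb}{\#\textnormal{\textsc{Clique}}}
\newcommand{\ind}[2]{\#\mathrm{IndSub}(#1\to #2)}
\newcommand{\clq}[2]{\#\mathrm{Clique}_{#1}(#2)}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AM}{\mathrm{AM}}

\title{A Short Proof that Counting Subtournaments is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be any tournament on $k$ vertices. D\"oring, Houdaigoui,
Picasarri-Arrieta, and Wellnitz proved that counting $\lfloor 3k/4\rfloor$-cliques
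reduces to counting copies of $T$ in tournaments, with no loss in the exponent of
the running time. They also proved that the parameterized problem is
$\#W[1]$-hard for every infinite, recursively enumerable class of tournaments.

We give a short, self-contained proof of both results. It consists of one identity,
which expresses a multiple of the number of cliques of a graph as an alternating
sum of $T$-counts in explicit tournaments. The multiplier is nonzero because
exchanging two neighboring pairs in a vertex ordering affects exactly four arcs,
and because a complete graph has an odd number of maximum matchings.
\end{abstract}

\section{Introduction}

The cost of counting a small \emph{pattern} in a large \emph{host} depends on which
patterns and which hosts are admitted. If the host is an arbitrary graph, then
counting induced copies is $\#W[1]$-hard for every infinite, recursively enumerable
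class of patterns~\cite{CTW08}. Reductions in that setting can destroy unwanted
copies by deleting edges. In a \emph{tournament}, that is, an orientation of a
complete graph, an arc can only be reversed, and a reversal may create new copies.

\begin{center}
\emph{Are there large tournaments that are easy to count when the host is a
tournament, too?}
\end{center}

For a class $\mathcal T$ of directed graphs, the problem in question is the
following.

\begin{center}
\fbox{\begin{tabular}{@{}lp{.72\linewidth}@{}}
\multicolumn{2}{@{}l}{$\Prob(\mathcal T)$}\\[2pt]
\textbf{Input} & A pattern $T\in\mathcal T$ and a host tournament $D$.\\
\textbf{Output} & $\ind TD:=|\{X\subseteq V(D): D[X]\cong T\}|$.\\
\textbf{Parameter} & $k:=|V(T)|$.
\end{tabular}}
\end{center}

D\"oring, Houdaigoui, Picasarri-Arrieta, and Wellnitz~\cite{DHPW25} showed that the
answer is no, in both the parameterized and the fine-grained sense.

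\begin{mtheorem}[Parameterized dichotomy, \cite{DHPW25}]\label{thm:para}
Let $\mathcal T$ be a recursively enumerable class of directed graphs. If
$\mathcal T$ has infinitely many pairwise non-isomorphic tournaments, then
$\Prob(\mathcal T)$ is $\#W[1]$-hard. Otherwise, it is fixed-parameter tractable.
\end{mtheorem}

\begin{mtheorem}[Fine-grained hardness of every pattern, \cite{DHPW25}]
\label{thm:fine}
Let $T$ be a tournament of order $k$. Suppose that some algorithm that reads its
whole input solves $\Prob(\{T\})$ on hosts of order $n$ in time $O(n^\gamma)$.
Then the $\lfloor 3k/4\rfloor$-cliques of an $n$-vertex graph can be counted in
time $O(n^\gamma)$.

Moreover, the Exponential Time Hypothesis (ETH) implies $\gamma>\beta k$ for a
constant $\beta>0$ that depends on neither $T$ nor $k$.
\end{mtheorem}

Our contribution is a simpler proof of these two theorems. Given $k\ge3$, an integer
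$1\le\ell\le 3k/4$, and a graph $G$ of order $n$, we write down tournaments $H_S$ of
order $kn$, indexed by sets $S$ of pairs from $\{1,\dots,k\}$, such that every
tournament $T$ of order $k$ satisfies
\begin{equation}\label{eq:main}
  \sum_{S}(-1)^{|S|}\,\ind{T}{H_S}\;=\;c_T\cdot\ell!\cdot\clq{\ell}{G}.
\end{equation}
Here $\clq\ell G$ is the number of $\ell$-cliques of $G$, and $c_T$ is a nonzero
integer that depends only on $T$. The proof of~\eqref{eq:main} uses no outside
result. The paper~\cite{DHPW25} also has independent results on \emph{detecting}
tournaments, which we do not treat.

\subsection{Related Work}

Yuster~\cite{Yus25} encoded the edges of a graph by reversing arcs and obtained
clique lower bounds for almost all tournaments. The proof in~\cite{DHPW25} is the
only earlier one that we know to cover all tournaments, and it is the closest work
to ours. We take three ideas from it: to aim for the complement of a maximum
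matching (the \emph{anti-matching}), to exploit that $K_k$ has an odd number of
maximum matchings, and to use a clique minor of the anti-matching.

Alternating sums over edge sets are an established tool for counting induced
subgraphs~\cite{DRSW22,DMW24,CN25}, usually within the framework of linear
combinations from~\cite{CDM17}. Curticapean and Liu~\cite{CL26} recently gave direct
reductions for undirected properties by fixing some pairs and leaving the others
free; our reduction has a similar flavor. Simulating a minor by equality constraints
is standard~\cite{CM14}. The clique minor of order $\lfloor 3k/4\rfloor$ goes back to
the work of Dalirrooyfard and Vassilevska Williams on complements of
paths~\cite{DV22}.

\section{Technical Overview}

\paragraph*{The Existing Approach}
The reduction in~\cite{DHPW25} applies inclusion--exclusion three times. The first
application passes to colorful copies of $T$, whose number is then expanded into
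color-prescribed induced subgraph counts. The second changes to a basis of
non-induced counts. The third, a complexity monotonicity lemma, extracts the term of
the anti-matching. Six further lemmas lead to the fact that the coefficient of this
term is nonzero. They compare $T$ with relabeled copies of itself and track the
parity of symmetric differences through a case analysis. Finally, a chain of known
reductions connects anti-matchings to cliques. Main Theorem~\ref{thm:para} receives
a separate proof, based on signatures and the Erd\H{o}s--Moser theorem.

\paragraph*{A Direct Approach via Backward Arcs}
We reverse arcs relative to a \emph{linear order} and not relative to $T$. The
coefficient then becomes a signed count of vertex orderings of $T$, in which the
sign is the parity of the number of backward arcs. The case analysis shrinks to the
observation that there are four arcs between two disjoint pairs of vertices
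(Step~1).

We also never expand the number of copies of $T$ in a basis. We ask what a single
$k$-set of host vertices contributes to~\eqref{eq:main}. Its terms cancel in pairs
unless it carries an anti-matching, and such a set is colorful automatically. This
one cancellation replaces all three applications of inclusion--exclusion (Step~2).
Lastly, an explicit labeling of the $k$ positions turns cliques into anti-matchings
(Step~3).

\section{Preliminaries}

Let $[n]:=\{1,\dots,n\}$. For a statement $P$, the number $\mathbf 1[P]$ is $1$ if
$P$ holds and $0$ if it fails.

\paragraph*{Graphs and Tournaments}
Graphs are simple and undirected, and \emph{order} means number of vertices. An arc
from $u$ to $v$ is written $u\to v$, and $\Aut(T)$ is the automorphism group of $T$.
In an ordering $v_1,\dots,v_k$ of the vertices of a tournament, an arc $v_j\to v_i$
is \emph{backward} if $i<j$ and \emph{forward} otherwise.

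\paragraph*{Parameterized and Fine-grained Complexity}
The problem $\CProb$ asks for $\clq\ell G$, given $G$ and the parameter $\ell$. For
fixed $\ell$ we call it $\CProb_\ell$. A problem is $\#W[1]$-hard if, with an oracle
for it, one can solve $\CProb$ in time $f(\ell)\,n^{O(1)}$ using queries of parameter
at most $f(\ell)$, for some computable $f$.

A tournament of order $n$ has $\binom n2$ arcs, so the hypothesis of Main
Theorem~\ref{thm:fine} entails $\gamma\ge2$. For the statement about ETH, and only
there, we need the standard lower bound for cliques. Appendix~\ref{app:eth} recalls
its proof.

\begin{lemma}[Cliques under ETH, see \cite{CCF05,DMW24}]\label{lem:eth}
Under ETH, there is an $\alpha>0$ such that for all $\ell\ge1$ and $\gamma\ge2$, if
$\CProb_\ell$ can be solved in time $O(n^\gamma)$, then $\gamma>\alpha\ell$.
\end{lemma}

\section{Hardness of Counting Tournaments via Backward Arcs}

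\subsection{Counting Cliques via One Alternating Sum}

Fix a tournament $T$ of order $k\ge3$ and put $m:=\lfloor k/2\rfloor$.

\begin{definition}[The anti-matching $\Mb$ and the coefficient $c_T$]\label{def:c}
Let
\[
  M:=\{\{1,2\},\{3,4\},\dots,\{2m-1,2m\}\}
  \qquad\text{and}\qquad
  \Mb:=\tbinom{[k]}{2}\setminus M .
\]
For $S\subseteq\Mb$, let $R_S$ be the tournament on $[k]$ whose backward arcs in the
ordering $1,\dots,k$ lie exactly on the pairs in $S$. Set
\[
  c_T:=\sum_{S\subseteq\Mb}(-1)^{|S|}\,\mathbf 1[R_S\cong T].
\]
\end{definition}

\subsubsection*{Step 1: Showing that the Coefficient is Nonzero}

\begin{lemma}[$c_T\neq0$]\label{lem:coef}
The integer $|\Aut(T)|\cdot c_T$ is an odd multiple of $m!$. In particular,
$c_T\ne0$.
\end{lemma}

\begin{proof}
Call an ordering $v_1,\dots,v_k$ of $V(T)$ \emph{good} if $v_{2i-1}\to v_{2i}$ for
all $i\in[m]$. Its \emph{sign} is $(-1)^b$, where $b$ is its number of backward arcs.

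The map $i\mapsto v_i$ is an isomorphism from $R_S$ to $T$ exactly when $S$ is the
set of pairs of positions that carry a backward arc. This set lies in $\Mb$ exactly
when the ordering is good. Each $R_S$ that is isomorphic to $T$ has $|\Aut(T)|$
isomorphisms to $T$. Hence $|\Aut(T)|\cdot c_T$ is the sum of the signs of all good
orderings.

A good ordering amounts to a set of $m$ vertex-disjoint arcs of $T$, listed in one of
$m!$ ways. (Each tail precedes its head, and for odd $k$ the remaining vertex comes
last.) Exchange two neighboring arcs in the list:
\[
  \dots,u,u',w,w',\dots\quad\longmapsto\quad\dots,w,w',u,u',\dots
\]
The four arcs between $\{u,u'\}$ and $\{w,w'\}$ switch between forward and backward,
and no other arc does. So the sign is unchanged. Such exchanges connect all $m!$
lists, and therefore each set of $m$ disjoint arcs contributes $m!$ or $-m!$.

These sets correspond to the $m$-edge matchings of $K_k$. Their number is
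$k!/(2^m m!)$, which is the product of the odd numbers in $[k]$ and hence odd. A sum
of an odd number of terms $\pm m!$ is an odd multiple of $m!$.
\end{proof}

\subsubsection*{Step 2: Canceling Everything but Anti-matchings}

\begin{definition}[The tournaments $H_S$ and the set $\AM(H)$]
Let $H$ be a graph on $[k]\times[n]$, and call $\{i\}\times[n]$ its \emph{layer} $i$.
For $S\subseteq\Mb$, the tournament $H_S$ on $[k]\times[n]$ is obtained as follows.
Orient all pairs forward in the lexicographic order. Then, for each $\{i,j\}\in S$,
reverse the arcs that lie on edges of $H$ between layers $i$ and $j$. Further, let
\[
  \AM(H):=\bigl\{x\in[n]^k:\ (i,x_i)\text{ and }(j,x_j)
  \text{ are adjacent in $H$ for all }\{i,j\}\in\Mb\bigr\}.
\]
\end{definition}

\begin{lemma}[The alternating sum counts anti-matchings]\label{lem:cancel}
Every graph $H$ on $[k]\times[n]$ satisfies
\[
  \sum_{S\subseteq\Mb}(-1)^{|S|}\,\ind{T}{H_S}=c_T\cdot|\AM(H)|.
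\]
\end{lemma}

\begin{proof}
A set $X$ of $k$ vertices contributes
$\sum_{S\subseteq\Mb}(-1)^{|S|}\,\mathbf 1[H_S[X]\cong T]$ to the left-hand side.

Suppose that for some $\{i,j\}\in\Mb$, the graph $H[X]$ has no edge between layers
$i$ and $j$. Then adding $\{i,j\}$ to $S$ or removing it from $S$ does not change
$H_S[X]$. The terms cancel in pairs, and $X$ contributes $0$.

Every other set $X$ meets all $k$ layers, because for $k\ge3$ each $i\in[k]$ lies in
a pair of $\Mb$. So $X$ has exactly one vertex in each layer. The remaining sets are
thus precisely the sets $\{(i,x_i):i\in[k]\}$ with $x\in\AM(H)$. For such a set and
every $S$, the map $(i,x_i)\mapsto i$ is an isomorphism from $H_S[X]$ to $R_S$.
Hence $X$ contributes $c_T$.
\end{proof}

\subsubsection*{Step 3: Encoding Cliques as Anti-matchings}

The definition of $\AM(H)$ does not test the pairs in $M$. We make these tests
redundant by storing some vertices of the clique more than once.

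\begin{lemma}[From cliques to anti-matchings]\label{lem:encode}
Given an integer $1\le\ell\le3k/4$ and a graph $G$ on $[n]$, one can construct in
time $O(k^2n^2)$ a graph $H$ on $[k]\times[n]$ with
$|\AM(H)|=\ell!\cdot\clq\ell G$.
\end{lemma}

\begin{proof}
Define labels $p(1),\dots,p(k)\in[\ell]$ by taking the first $k$ terms of
\[
  1,2,2,3,\quad 4,5,5,6,\quad 7,8,8,9,\quad\dots
\]
and replacing each term larger than $\ell$ by $1$. The labels have two properties.
\begin{enumerate}
\item[(a)] Every label in $[\ell]$ occurs.
\item[(b)] Every pair in $M$ has an element $i$ such that $p(i)=p(h)$ for some
  $h\in[k]$ outside the pair.
\end{enumerate}
Property (a) holds because the $k$-th term is $\lfloor(3k+2)/4\rfloor\ge\ell$. For
(b), the pair is $\{4q+1,4q+2\}$ or $\{4q+3,4q+4\}$ for some $q\ge0$, and the
positions $4q+2$ and $4q+3$ serve as $i$ and $h$ in some order. This fails only if
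$k=4q+2$. In that case the $k$-th term is $3q+2>\ell$, so $p(k)=1=p(1)$, and we take
$i=k$ and $h=1$.

For $i\neq j$, join $(i,u)$ and $(j,v)$ in $H$ if
\[
  p(i)=p(j)\text{ and }u=v,
  \qquad\text{or}\qquad
  p(i)\ne p(j)\text{ and }\{u,v\}\in E(G).
\]

Let $x\in\AM(H)$ and $\{i,j\}\in M$, with $i$ and $h$ as in (b). Both $\{h,i\}$ and
$\{h,j\}$ belong to $\Mb$. The first gives $x_h=x_i$. The second says that $(h,x_h)$
is adjacent to $(j,x_j)$. Since $p(h)=p(i)$, it follows that $(i,x_i)$ is adjacent to
$(j,x_j)$ as well.

Thus $x\in\AM(H)$ if and only if \emph{all} the vertices $(i,x_i)$ are pairwise
adjacent. By (a) and the definition of $H$, this holds if and only if
$x=(z_{p(1)},\dots,z_{p(k)})$ for a unique tuple $(z_1,\dots,z_\ell)$ of pairwise
adjacent vertices of $G$. There are $\ell!\cdot\clq\ell G$ such tuples.
\end{proof}

Lemmas~\ref{lem:cancel} and~\ref{lem:encode} give the identity~\eqref{eq:main}, with
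$S$ ranging over the subsets of $\Mb$. By Lemma~\ref{lem:coef}, we can solve it for
$\clq\ell G$.

\subsection{Deriving the Main Hardness Results}

\begin{proof}[Proof of Main Theorem~\ref{thm:fine}]
Put $\ell:=\lfloor3k/4\rfloor$ and recall that $\gamma\ge2$. If $k\le2$, then
$\ell\le1$ and counting $\ell$-cliques is trivial. Let $k\ge3$. Given a graph $G$ of
order $n$, we build $H$ by Lemma~\ref{lem:encode}, run the assumed algorithm on every
$H_S$, and divide the alternating sum in~\eqref{eq:main} by $c_T\cdot\ell!$. There
are at most $2^{\binom k2}$ tournaments $H_S$. Each has order $kn$ and is built in
time $O(k^2n^2)$. As $k$ is fixed, we obtain $\clq\ell G$ in time $O(n^\gamma)$.

Now assume ETH, take $\alpha$ from Lemma~\ref{lem:eth}, and put
$\beta:=\min\{\alpha/2,1\}$. For $k\ge2$ we have $\ell\ge k/2$, so
$\gamma>\alpha\ell\ge\beta k$. For $k=1$ we have $\gamma\ge2>\beta k$.
\end{proof}

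\begin{proof}[Proof of Main Theorem~\ref{thm:para}]
A pattern that is not a tournament has no induced copy in a tournament. So if
$\mathcal T$ has only finitely many tournaments up to isomorphism, exhaustive search
solves the problem in polynomial time.

Otherwise, let $(G,\ell)$ with $\ell\ge1$ be an instance of $\CProb$. Enumerate
$\mathcal T$ until a tournament $T$ of order $k\ge3\ell$ appears, and compute $c_T$
from Definition~\ref{def:c}. Both $k$ and the time spent so far are computable
functions of $\ell$. Now~\eqref{eq:main} yields $\clq\ell G$ from at most
$2^{\binom k2}$ oracle queries $(T,H_S)$, each of parameter $k$ and each built in
time $O(k^2n^2)$.
\end{proof}

\begin{remark}[Other names for the coefficient]
Up to sign, $c_T$ is the alternating enumerator of the anti-matching
from~\cite{DHPW25}, where the parity statement of Lemma~\ref{lem:coef} first appears.
For even $k$, the odd integer $|\Aut(T)|\,c_T/m!$ is, up to sign, the Pfaffian of the
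skew-symmetric $\pm1$ adjacency matrix of $T$. So in this case Lemma~\ref{lem:coef}
reflects the known fact that this matrix is nonsingular~\cite{MB96}. Neither
observation is used above.
\end{remark}

\appendix
\section{On the Complexity of Counting Cliques under ETH}\label{app:eth}

The following is the textbook argument; see~\cite[Chapter~14]{CFK15}.

\begin{proof}[Proof of Lemma~\ref{lem:eth}]
By~\cite{IPZ01}, ETH yields a $\delta>0$ such that $3$-colorability of $N$-vertex
graphs cannot be decided in time $O(2^{\delta N})$. Given an $N$-vertex graph, split
its vertices into $\ell$ parts of size at most $\lceil N/\ell\rceil$. Form a graph $G$
with one vertex for each part and each proper $3$-coloring of that part. Join two
colorings of different parts if their union is proper. The $\ell$-cliques of $G$
correspond to the proper $3$-colorings of the input.

The graph $G$ has $n\le\ell\cdot3^{\lceil N/\ell\rceil}$ vertices and, for fixed
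$\ell$, is built in time $3^{2N/\ell}N^{O(1)}$. An $O(n^\gamma)$-time algorithm for
$\CProb_\ell$ with $\gamma\ge2$ therefore decides $3$-colorability in time
$3^{\gamma N/\ell}N^{O(1)}=O(2^{2\gamma N/\ell})$. Hence $2\gamma/\ell>\delta$, and
$\alpha:=\delta/2$ works.
\end{proof}

\end{document}
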